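\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Kitaoka's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kala, Kominers, Oller, and Yatsyna showed that universal classical ternary quadratic forms exist over exactly three totally real number fields. We give a shorter, self-contained proof that no other field occurs. The three fields arise together, from the edges of the convex hull of the totally positive integers.
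\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent all positive integers, while no positive definite form in three variables does. Maa\ss{} \cite{Ma} discovered that a larger ring can behave better: each totally positive integer of $\Q(\sqrt5)$ is a sum of three integral squares.

In general, consider a totally positive definite quadratic form over the ring of integers $\OO$ of a totally real number field $K$. It is called \emph{classical} when the entries of its Gram matrix lie in $\OO$, and \emph{universal} when its nonzero values fill the set $\OO^+$ of totally positive integers. Kitaoka conjectured in the early 1990s that universal classical ternary forms exist over only finitely many $K$. Among the steps towards this were:
\begin{itemize}
\item the classification over quadratic fields by Chan--Kim--Raghavan \cite{CKR};
\item the exclusion of odd degrees \cite{EK} and of degree $4$ \cite{KK}, and finiteness in each degree \cite{KY23};
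\item the solution for fields of odd discriminant \cite{KKK} and for real cyclotomic fields \cite{KY24,Kr}.
\end{itemize}
Kala--Kominers--Oller--Yatsyna recently settled the conjecture, with the list of fields predicted in \cite{KK}.

\begin{theorem}[\cite{KKOY}]\label{thm:main}
A totally real number field $K$ has a universal classical ternary quadratic form precisely when $K$ is one of $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$.
\end{theorem}

As reported in \cite{KKOY}, a longer proof under the generalized Riemann hypothesis was announced by Hotta.

The purpose of this paper is to simplify the proof. Besides textbook material, we quote only two facts: each of the three fields has such a form \cite[Theorem 1.1]{CKR}, and $\Q$ has none (see, e.g., \cite[Lemma 3]{EK}).

\medskip

Like \cite{KKOY}, and Siegel \cite{Si-sq} before them, we study \emph{indecomposables}, the elements of $\OO^+$ that are not sums of two elements of $\OO^+$. In Sections \ref{sec:forms} and \ref{sec:two} we will deduce two properties from a universal classical ternary form. First, twice any indecomposable is a sum of two squares. Second, if nonunit indecomposables exist, then $\sqrt2\in K$ and they all lie in one prime above $2$.

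In Section \ref{sec:edges} we will apply these properties to the edges of the convex hull of $\OO^+$ that start at $1$. Such an edge turns out to lie in $\Q(\sqrt2)$, $\Q(\sqrt3)$, or $\Q(\sqrt5)$. As these edges span $K$, we get
\[
K\subset\Q+\Q\sqrt2+\Q\sqrt3+\Q\sqrt5,
\]
and the theorem follows because $K$ is a field.

This step is the main novelty. The proof in \cite{KKOY} has three separate endings: it quotes \cite[Theorem 1.1]{KKK} when $2$ is unramified, it excludes proper extensions of $\Q(\sqrt2)$ in its Section 5, and it excludes those of $\Q(\sqrt3)$ and $\Q(\sqrt5)$ by computations with units in its Section 6. The edge argument replaces all three. A second saving comes from Lemma \ref{lem:gap}, which is proved with a generic weighted trace and supplies all the upper bounds on dyadic valuations that we need. We also dispense with Siegel's theorem on small traces \cite{Si-tr} and with the theorem of \cite{EMP} on units in extensions.

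\medskip

Many of the other ideas are borrowed, although we prove everything we use. Lemma \ref{lem:R} and the proof of Proposition \ref{prop:dyadic}(b) come from \cite[Sections 3 and 4]{KKOY}, as does the idea of representing $3$ and $3\nu$ in Proposition \ref{prop:two}. Lemma \ref{lem:gap} and the test elements $1+\beta-y$ of Section \ref{sec:edges} grew out of \cite[Lemmas 3.5 and 3.6]{KKOY}, and our two norm descents adapt \cite[Lemma 5.2 and Proposition 6.2]{KKOY}. The square classes in Proposition \ref{prop:dyadic}(a) and the use of $3+\sqrt6$ are from \cite[Section 3]{KKK}. Cyclotomic indecomposables such as our $\mu$ appear in \cite{KY24,KK}. The convex hull of $\OO^+$, known as the \emph{Klein polyhedron}, was applied to universal forms by Kala--Man \cite{KM}.

\section{Preliminaries}\label{sec:prelim}

We fix a totally real number field $K\subset\R$ of degree $d$, with real embeddings $\sigma_1,\dots,\sigma_d$. The trace to $\Q$ is $\Tr$, and $\N$ is the \emph{absolute value} of the norm. The notation $x\succ y$ (respectively $x\succeq y$) means that all conjugates of $x-y$ are positive (respectively nonnegative). By the AM--GM inequality,
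\begin{equation}\label{eq:trace}
\Tr(x)\ge d+1\qquad\text{for }x\in\OO^+\setminus\{1\}.
\end{equation}
Squares, and sums of squares, always refer to squares of elements of $\OO$, zero included. We put $K^2=\{x^2:x\in K\}$, so that $\OO\cap K^2$ is the set of squares. A prime ideal $\fP$ is \emph{dyadic} if it divides $2$, and $v_\fP$ is its valuation.

Let $U$, $U^+$, and $U^2$ be the groups of units, totally positive units, and squares of units. Since $|U/U^2|=2^d$, the sign vectors of units form a subgroup of index $|U^+/U^2|$ in $\{\pm1\}^d$. So when $U^+=U^2$, every nonzero element has a totally positive associate.

We write $\langle a_1,\dots,a_r\rangle$ for the form $\sum a_ix_i^2$. A classical form that represents a unit $\eps$ is equivalent to $\langle\eps\rangle\perp Q'$ for a classical form $Q'$. Indeed, the representing vector splits off \cite[82:15]{OM}, and its complement is stably free, hence free.

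A \emph{weighted trace} is a map $t=\sum w_i\sigma_i\colon K\to\R$ with real weights $w_i>0$. Only finitely many elements of $\OO^+$ have $t$ below a given bound. We call $t$ \emph{generic} if it is injective. This fails only for weights on a countable union of hyperplanes, so generic weights are dense.

\medskip

By induction on the trace, each element of $\OO^+$ is a sum of indecomposables. It is convenient to allow indecomposables with arbitrary signs (cf.\ \cite{MPY}). Let $\cI$ be the set of nonzero $x\in\OO$ that cannot be written as $x=a+b$ with $a,b\in\OO$ and $ab\succ0$. We reserve the word \emph{indecomposable} for the elements of $\cI\cap\OO^+$, in agreement with the Introduction.

\begin{lemma}\label{lem:I}
The set $\cI$ contains:
\begin{enumerate}
\item[(a)] all divisors of its elements, and in particular their associates;
\item[(b)] every nonzero $x\in\OO$ with $\N(x)<2^d$;
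\item[(c)] every nonzero $x\in\OO$ with $x^2\prec4\alpha$ for some indecomposable $\alpha$;
\item[(d)] an element of $\fP\setminus\fP^2$, for each prime $\fP$ with $\fP^2\mid2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x=a+b$ with $a,b\in\OO$ and $ab\succ0$. Multiplying by any nonzero element of $\OO$ gives a decomposition of the same kind, which proves (a). Moreover,
\[
x^2=(a-b)^2+4ab\succeq4ab.
\]
Hence $\N(x)\ge2^d$, and $x^2\prec4\alpha$ would give $0\prec ab\prec\alpha$. This proves (b) and (c). For (d), take $x\in\fP\setminus\fP^2$ with $\Tr(x^2)$ least. A decomposition would give $a-b=x-2b\in\fP\setminus\fP^2$ with $(a-b)^2\prec x^2$.
\end{proof}

\begin{lemma}\label{lem:small}
Put $\varphi=(1+\sqrt5)/2$. Every $w\in\OO$ with $0\preceq w\preceq3$ is one of $0,1,2,3,\varphi^{\pm2}$. If moreover $w\preceq2$, then $w\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
The conjugates of $s=w(3-w)$ lie in $[0,9/4]$, where $|X(X-1)(X-2)|<1$. So the algebraic integer $s(s-1)(s-2)$ vanishes, and we solve $w(3-w)\in\{0,1,2\}$. Finally, $\varphi^{\pm2}$ has a conjugate greater than $2$.
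\end{proof}

We will need a substitute for $2$ that is never a square. For $j\ge2$ and $\zeta=e^{2\pi i/2^j}$, let
\[
\mu_j=(1+\zeta)(1+\zeta^{-1})=2+2\cos(2\pi/2^j),
\]
so that $\mu_2=2$ and $\mu_{j+1}=2+\sqrt{\mu_j}$. As $2$ is totally ramified in $\Q(\zeta)$ with prime element $1+\zeta$, the power $\mu_j^{2^{j-2}}$ is an associate of $2$. Let $\mu$ be the last $\mu_j$ that lies in $K$. Then:
\begin{itemize}
\item $\mu$ is not a square, $0\prec\mu\prec4$, $\mu$ divides $2$, and $\mu$ lies in every dyadic prime;
\item if $\sqrt2\notin K$, then $\mu=2$, and otherwise $\mu$ is indecomposable by Lemma \ref{lem:I}(b).
\end{itemize}

\section{Universal forms and dyadic primes}\label{sec:forms}

In this section we will locate the nonunit indecomposables with respect to the dyadic primes. Here and in Section \ref{sec:two}, our hypothesis is:
\begin{itemize}
\item[\textbf{(Q)}] $Q$ is a universal classical ternary quadratic form over $K$.
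\end{itemize}

\begin{lemma}\label{lem:R}
Assume \textup{(Q)}. In suitable coordinates $(x,v)\in\OO\times\OO^2$, we have
\[
Q(x,v)=x^2+\ell(v)^2+R(v),
\]
where $\ell\colon\OO^2\to\OO$ is linear and $R$ is a nonzero, classical, totally positive semidefinite form of determinant $c^2$ with $c\in\OO$. Every nonsquare indecomposable is a value of $R$ on $\OO^2$. If $B$ is the bilinear form of $R$, then
\begin{equation}\label{eq:product}
R(v)R(w)=B(v,w)^2+c^2(v_1w_2-v_2w_1)^2.
\end{equation}
\end{lemma}

\begin{proof}
Splitting off $1$, we get $Q=x^2+Q_0(v)$. Let $(a_{ij})$ be the Gram matrix of $Q_0$. By universality, $\det Q_0=c^2+Q_0(f)$ for some $c\in\OO$ and $f\in\OO^2$. With $\ell(v)=v_1f_2-v_2f_1$ and $R=Q_0-\ell^2$, we find
\[
\det R=(a_{11}-f_2^2)(a_{22}-f_1^2)-(a_{12}+f_1f_2)^2=\det Q_0-Q_0(f)=c^2.
\]
In each embedding, the binary form $R$ has nonnegative determinant and takes a positive value on the kernel of $\ell$, so it is positive semidefinite. When $Q$ represents an indecomposable, only one of the terms $x^2$, $\ell(v)^2$, $R(v)$ can be nonzero, and for a nonsquare it is the last. Identity \eqref{eq:product} computes the Gram determinant of $v,w$.
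\end{proof}

We keep $\ell$, $R$, $B$, and $c$ from now on. For a prime $\fP$ with $\fP^2\mid2$, let $S$ be the set of elements of $\OO$ that are congruent to a square modulo $\fP^2$. Since $2\in\fP^2$, this is an additive group, and clearly $S\cap\fP=\fP^2$.

\begin{lemma}\label{lem:gap}
Assume \textup{(Q)}, and let $\fP$ be a prime with $\fP^2\mid2$. Then:
\begin{enumerate}
\item[(a)] Some value of $R$ lies outside $S$.
\item[(b)] There is a nonsquare indecomposable $\beta$ such that no nonzero $\gamma\in\fP^2$ satisfies $\gamma^2\preceq4\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise all values of $Q$ lie in $S$. But adding a large even integer to an element of $\fP\setminus\fP^2$ gives an element of $\OO^+\setminus S$.

(b) As $R$ is classical, it is additive modulo $2$, so $G=R(\OO^2)+\fP^2$ is an additive group. We have $1\notin G$, for if $R(w)\equiv1\pmod{\fP^2}$, then \eqref{eq:product} puts all values of $R$ in $S$. By Lemma \ref{lem:R}, each indecomposable is a square or lies in $G$.

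Fix a generic weighted trace $t$. Let $\alpha$ minimize $t$ on $\OO^+\setminus G$, and let $\beta$ minimize $t$ on $\OO^+\setminus S$. Both are indecomposable, because $G$ and $S$ are groups. So $\alpha=a^2\in S$ for some $a\in\OO$, while $\beta$ is not a square and lies in $G$.

Suppose that $0\ne\gamma\in\fP^2$ and $\gamma^2\preceq4\beta$. As $t$ is generic, we can choose the sign of $\gamma$ so that $t(a\gamma)>0$. Put
\[
z=\alpha+\beta-a\gamma=(a-\gamma/2)^2+(\beta-\gamma^2/4)\succeq0.
\]
Since $z\equiv\alpha+\beta\pmod{\fP^2}$, it lies in neither $S$ nor $G$; in particular, $z\in\OO^+$. Write $z$ as a sum of indecomposables. One summand lies outside $G$ and one lies outside $S$. These are different summands, as every indecomposable lies in $S\cup G$. Hence $t(z)\ge t(\alpha)+t(\beta)$, which contradicts $t(a\gamma)>0$.
\end{proof}

\begin{proposition}\label{prop:dyadic}
Assume \textup{(Q)}. Then:
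\begin{enumerate}
\item[(a)] If $U^+\ne U^2$, then $\mu$ divides every nonunit indecomposable.
\item[(b)] Each prime $\fP$ with $\fP^2\mid2$ contains every nonunit indecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\eps\in U^+\setminus U^2$. It is a nonsquare indecomposable, so it is represented by the complement of $\langle1\rangle$ in $Q$. Thus $Q\cong\langle1,\eps,\delta\rangle$ for some $\delta\in\OO^+$.

We claim that $K^2\cup\eps K^2$ contains $2$ and all indecomposables. Let $\alpha$ be a counterexample. Representing $\alpha$ and $\eps\alpha$ gives
\[
\alpha=x_1^2+\eps y_1^2+\delta z_1^2=\eps^{-1}x_2^2+y_2^2+\eps^{-1}\delta z_2^2,
\]
and in each sum neither of the first two terms equals $\alpha$. If $\alpha$ is indecomposable, both last terms therefore equal $\alpha$. If $\alpha=2$, all terms lie in $\{0,1,2\}$ by Lemma \ref{lem:small}; then $y_1=x_2=0$, as $\eps$ is not a square, and both last terms lie in $\{1,2\}$. So the quotient $\eps(z_1/z_2)^2$ of the last terms is $1$ or $\alpha^{\pm1}$. This is impossible, as $\eps\notin K^2$ and $\alpha\notin\eps K^2$.

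The claim shows that $|U^+/U^2|=2$, that each indecomposable generates the square of an ideal, and that $\mu=\eps\rho^2$ with $\rho\in\OO$. Every dyadic prime $\fP$ divides $\rho$, so $\fP^2\mid2$. The element $\beta$ of Lemma \ref{lem:gap}(b) lies in $\eps K^2$, so $\mu\beta=\gamma^2$ with $\gamma\in\rho\OO$. As $\gamma^2\prec4\beta$, we get $v_\fP(\rho)=1$. Thus $\rho\OO$ is the product of the distinct dyadic primes.

Now suppose that some nonunit indecomposable $\alpha$ is not divisible by $\mu$, and choose one of least norm. Dividing by $\eps$ if necessary, we may assume that $\alpha=x^2$. Then $(\rho x)^2\prec4\eps^{-1}\alpha$, so $\rho x$, $\rho$, and $x$ lie in $\cI$ by Lemma \ref{lem:I}(c) and (a). The sign vectors of units have index $2$, so one of these three elements has a totally positive associate, which is then indecomposable. It is not $\rho$, since $\rho\OO$ is not the square of an ideal. If it is $\rho x$, then $\rho x\OO$ is the square of an ideal, and so $\rho\mid x$. If it is $x$, then $\mu\mid x$ by minimality. In both cases $\mu\mid\alpha$, a contradiction.

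(b) By (a), we may assume that $U^+=U^2$. Lemma \ref{lem:I}(d) then gives an indecomposable $\pi$ with $v_\fP(\pi)=1$. Any nonunit indecomposable has a totally positive irreducible divisor $\pi'$, which is indecomposable by Lemma \ref{lem:I}(a). Neither $\pi$ nor $\pi'$ is a square, so both are values of $R$. By \eqref{eq:product}, we have $\pi\pi'\in S\cap\fP=\fP^2$, and so $\pi'\in\fP$.
\end{proof}

\section{Indecomposables and sums of two squares}\label{sec:two}

In this section we will complete the proof of the two properties stated in the Introduction.

\begin{proposition}\label{prop:two}
Assume \textup{(Q)}. Then twice any indecomposable is a sum of two squares.
\end{proposition}

\begin{proof}
Call $k\in\OO^+$ \emph{good} if $kR(v)$ is a sum of two squares for all $v\in\OO^2$. As each indecomposable is a square or a value of $R$, we need only show that $2$ is good.

Put $m=2$ if $\sqrt2\notin K$, and $m=3$ if $\sqrt2\in K$. Then $m$ is not a square. Otherwise $K$ would contain $\sqrt2$ and $3+\sqrt6$. The latter is totally positive of odd norm $3^{d/2}<2^d$, so it would be a nonunit indecomposable in no dyadic prime, contrary to Proposition \ref{prop:dyadic}(b).

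It suffices to find a good $k\preceq m$. Indeed, $k=3$ would mean that $\sqrt2\in K$ and that all values of $R$ are squares modulo $2$, contrary to Lemma \ref{lem:gap}(a). So $2/k\in\{1,2,2\varphi^{\pm2}\}$ by Lemma \ref{lem:small}. Hence $2/k$ is a sum of two squares, and as such sums are closed under multiplication, $2$ is good.

Write $m=x^2+\ell(g)^2+R(g)$, where $g\ne0$ since $m$ is not a square. If $R(g)\ne0$, then $k=R(g)$ is good by \eqref{eq:product}. So let $R(g)=0$. As $R$ is semidefinite, $B(g,\cdot)=0$ and $c=0$. We claim that for some $\nu\in\OO^+$,
\begin{equation}\label{eq:nu}
\text{every value of $R$ has the form $\nu z^2$ with $z\in\OO$.}
\end{equation}

\emph{Case $\sqrt2\notin K$.} Here $2=x^2+\ell(g)^2$ forces $\ell(g)=\pm1$ by Lemma \ref{lem:small}. So $g$ extends to a basis $g,g'$ of $\OO^2$, and we take $\nu=R(g')$.

\emph{Case $\sqrt2\in K$.} By \eqref{eq:product}, the nonzero values of $R$ lie in one square class of $K$. So any value $\nu$ of $R$ that generates a squarefree ideal satisfies \eqref{eq:nu}. If $U^+\ne U^2$, we take $\nu\in U^+\setminus U^2$. If $U^+=U^2$, we take $\nu=\mu$. To see that $\mu\OO$ is then squarefree, let $\fP$ be dyadic and let $\beta$ be as in Lemma \ref{lem:gap}(b). Then $\mu\beta=\gamma^2\prec4\beta$ with $\gamma\in\OO$, so $v_\fP(\mu\beta)\le2$. The nonsquare $\beta$ is not a unit, so $\beta\in\fP$ by Proposition \ref{prop:dyadic}(b), and $v_\fP(\mu)\le1$.

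By \eqref{eq:nu}, a representation of $m\nu$ by $Q$ gives $m\nu=r^2+s^2+\nu z^2$ with $r,s,z\in\OO$. Put $k=m-z^2$, which is nonzero. Then $k\nu=r^2+s^2$, so $0\prec k\preceq m$, and $k$ is good by \eqref{eq:nu}.
\end{proof}

\begin{proposition}\label{prop:units}
Assume \textup{(Q)} and $\sqrt2\notin K$. Then all indecomposables are units.
\end{proposition}

\begin{proof}
No indecomposable is divisible by $\mu=2$, so by Proposition \ref{prop:dyadic}(a) we may assume that $U^+=U^2$. Suppose that $\alpha$ is a nonunit indecomposable of least norm. Passing to associates, we see that all nonunits in $\cI$ have norm at least $\N(\alpha)$. In particular, $\alpha$ is not a square, by Lemma \ref{lem:I}(a). Proposition \ref{prop:two} gives $2\alpha=r^2+s^2$, where $r\ne\pm s$. So $\alpha\pm rs=(r\pm s)^2/2\in\OO^+$.

\emph{Case $rs\ne0$.} As $(\alpha+rs)(\alpha-rs)\prec\alpha^2$, we can choose the sign of $s$ so that $h=\alpha+rs$ has $\N(h)<\N(\alpha)$. From $(r+s)^2=2h\prec4\alpha$ and Lemma \ref{lem:I}(c), we see that $r+s$ is a nonunit in $\cI$. Therefore
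\[
\N(\alpha)^2\le\N(r+s)^2=2^d\N(h)<2^d\N(\alpha),
\]
and so $\N(h)<\N(\alpha)<2^d$. Thus $h$ is indecomposable, hence a unit by minimality, and hence a square. Then $2=(r+s)^2/h$ is a square, a contradiction.

\emph{Case $rs=0$.} Let $\fP$ be a dyadic prime and put $e=v_\fP(2)$. Suppose that $e\ge3$. Take $\beta$ from Lemma \ref{lem:gap}(b), write $2\beta=a^2+b^2$, and choose the sign of $b$ so that $\gamma=a+b\ne0$. Then $\gamma^2=2(\beta+ab)\in\fP^3$, so $\gamma\in\fP^2$, while $\gamma^2=4\beta-(a-b)^2\preceq4\beta$. This contradicts the choice of $\beta$, so $e\le2$.

As $2\alpha$ is a square, $v_\fP(\alpha)\equiv e\pmod2$. If $e=2$, then also $v_\fP(\alpha)>0$ by Proposition \ref{prop:dyadic}(b). So $v_\fP(\alpha)\ge e$ for every dyadic $\fP$, i.e., $2\mid\alpha$, again a contradiction.
\end{proof}

\section{Edges of the Klein polyhedron}\label{sec:edges}

In this section we will determine $K$ from its indecomposables, with no further use of quadratic forms. The following lemma, valid for every $K$, says that the edges at $1$ of the convex hull of $\OO^+$ span $K$. For $\beta\in\OO^+$, put
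\[
[1,\beta]=\OO\cap\{1+q(\beta-1):q\in\Q,\ 0\le q\le1\}\subset\OO^+.
\]

\begin{lemma}\label{lem:edge}
Let $W\subsetneq K$ be a $\Q$-subspace containing $1$. Then there are $\beta\in\OO^+\setminus W$ and a weighted trace $t$ such that $t=1$ on $[1,\beta]$ and $t>1$ on the rest of $\OO^+$.
\end{lemma}

\begin{proof}
Choose a nonzero $\theta\in K$ with $\Tr(\theta W)=0$. As $\Tr(\theta)=0$, its largest conjugate, say $\sigma_1(\theta)$, is positive. The numbers $w_i=1-\sigma_i(\theta)/\sigma_1(\theta)$ are nonnegative, $w_1=0$, and $\sum w_i\sigma_i$ agrees with $\Tr$ on $W$. By Dirichlet's unit theorem, there is $u\in U^+$ with $\sigma_2(u),\dots,\sigma_d(u)$ so small that $\sum w_i\sigma_i(u)<d$. Increasing all the $w_i$ slightly, we obtain a generic weighted trace $\tau$ with
\[
\tau(u)<\tau(1)<d+1\qquad\text{and}\qquad\tau\ge\Tr\ \text{ on }W\cap\OO^+.
\]
So the finite set $X=\{x\in\OO^+:\tau(x)<\tau(1)\}$ is nonempty, and it is disjoint from $W$ by \eqref{eq:trace}.

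For $x\in\OO^+\setminus\{1\}$, put $\bar x=(x-1)/\Tr(x-1)$. Then $\tau(\bar x)<0$ exactly when $x\in X$. Hence $\tau(\bar x)$ attains a minimum $-\kappa<0$, and all minimizers lie in $X$. Let $\beta$ be a minimizer of largest trace, and put $t=\tau+\kappa\Tr$. For $x\in\OO^+\setminus\{1\}$, we have
\[
t(x)-t(1)=\Tr(x-1)\bigl(\tau(\bar x)+\kappa\bigr)\ge0.
\]
As $\tau$ is injective, equality holds exactly when $\bar x=\bar\beta$. By the choice of $\beta$, this means that $x\in[1,\beta]$. It remains to divide $t$ by $t(1)$.
\end{proof}

\begin{theorem}\label{thm:fields}
Assume that twice any indecomposable is a sum of two squares, and that one of the following holds:
\begin{enumerate}
\item[(i)] all indecomposables are units;
\item[(ii)] $\sqrt2\in K$, and some dyadic prime $\fP$ contains all nonunit indecomposables.
\end{enumerate}
Then $K=\Q$, $\Q(\sqrt2)$, $\Q(\sqrt3)$, or $\Q(\sqrt5)$.
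\end{theorem}

\begin{proof}
Let $W$ be the $\Q$-span of $K\cap\{1,\sqrt2,\sqrt3,\sqrt5\}$. It contains none of $\sqrt6$, $\sqrt{10}$, $\sqrt{15}$. So if $W=K$, then $K$ contains at most one of $\sqrt2$, $\sqrt3$, $\sqrt5$, and we are done. Suppose that $W\ne K$, and take $\beta$ and $t$ from Lemma \ref{lem:edge}. We will reach a contradiction by showing that $\beta\in W$.

Decomposable elements have $t\ge2$, so all elements of $[1,\beta]$ are indecomposable. In particular, $2\beta=r^2+s^2$ with $r,s\in\OO$. If $rs\ne0$, then $t(r^2)=t(s^2)=1$, so $r^2$ and $s^2$ lie in $[1,\beta]$. Their midpoint is the endpoint $\beta$, so $r^2=s^2=\beta$. Whether or not $rs=0$, we can thus write
\[
\beta=y^2/A\qquad\text{with }A\in\{1,2\},\quad y\in\OO\setminus\Q,\quad t(y)\ge0.
\]
The element
\[
z=1+\beta-y=\frac{(y-A/2)^2}{A}+1-\frac A4
\]
satisfies $z\succ1/2$, and so $\N(z)>\N(z-1)$. As $z-1=y(y-A)/A\ne0$, it follows that $z$ is not a unit.

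We may assume that $z$ is decomposable. Under (i), this is automatic. Under (ii), both values of $A$ are available: $\beta=y_1^2=y_2^2/2$ with $y_1,y_2\in\OO$ and $t(y_1),t(y_2)\ge0$. The corresponding elements $z_1,z_2$ satisfy
\[
z_1-z_2=(\pm\sqrt2-1)y_1\qquad\text{and}\qquad z_1\equiv1\pmod{y_1}.
\]
As $\pm\sqrt2-1$ is a unit, they are coprime. So one of these two nonunits lies outside $\fP$, and it is decomposable.

Since $t(z)=2-t(y)\le2$, both summands in a decomposition of $z$ lie in $[1,\beta]$. Hence $z-2$, and with it $y=(\beta-1)-(z-2)$, is a rational multiple of $\beta-1$. We have no further use for the sign of $t(y)$, so after replacing $y$ by $-y$ if necessary, we get
\[
\beta=1+ny,\qquad y^2-Any-A=0
\]
for some rational $n>0$. Thus $F=\Q(y)$ is a quadratic field. As $An^2=\Tr_{F/\Q}(\beta-1)\in\Z$ and $A$ is squarefree, $n$ is an integer.

For integers $0<k<n$, the indecomposable $1+ky\in[1,\beta]$ has norm $1+Ak(n-k)>1$ from $F$ to $\Q$, so it is not a unit. If $n\ge2$, then (ii) must hold and $1+y\in\fP$. So $A\beta=y^2\notin\fP$, which gives $A=1$, and $1+2y\notin\fP$ gives $n=2$. Therefore
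\[
(A,n)=(1,1),\quad(1,2),\quad\text{or}\quad(2,1).
\]
The discriminant $A^2n^2+4A$ of the equation for $y$ is $5$, $8$, or $12$, respectively. So $\beta\in F\subset W$, a contradiction.
\end{proof}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The existence of the forms over the three fields is \cite[Theorem 1.1]{CKR}. For the converse, assume (Q). By Proposition \ref{prop:two}, twice any indecomposable is a sum of two squares. If $\sqrt2\notin K$, then condition (i) of Theorem \ref{thm:fields} holds by Proposition \ref{prop:units}. If $\sqrt2\in K$, then $\fP^2\mid2$ for every dyadic prime $\fP$, and condition (ii) holds by Proposition \ref{prop:dyadic}(b). Since $\Q$ has no universal ternary form, Theorem \ref{thm:fields} leaves only $\Q(\sqrt2)$, $\Q(\sqrt3)$, and $\Q(\sqrt5)$.
\end{proof}

\end{document}
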